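\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pone}{{{\mathbb P}^1}}
\newcommand{\D}{{\mathrm D}^b}
\newcommand{\cone}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nex}[thm]{Non-example}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Generalized flips of large codimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this note we show that no lower bound on the codimension of the exceptional loci makes the Bondal--Orlov--Kawamata embedding conjecture true. We also find the first degree in which Betti numbers can increase under such a bound.

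Let $\varphi:X\dashrightarrow Y$ be a birational map of smooth projective complex varieties. Resolve it by birational morphisms $\pi_X:W\to X$ and $\pi_Y:W\to Y$, and define $K_X$ and $K_Y$ by the same rational form. One calls $\varphi$ a \emph{generalized flip}, or a \emph{$K$-inequality}, if $\pi_X^*K_X-\pi_Y^*K_Y$ is effective. Bondal and Orlov \cite[Conjecture 4.4]{BO} and Kawamata \cite[Conjecture 1.2]{Kawamata} conjectured that there is then a fully faithful exact functor $\D(Y)\to\D(X)$ between the bounded derived categories of coherent sheaves. N.~Zhang and S.~Zhang \cite{ZZ} have recently given counterexamples in every dimension at least three.

One may still ask whether the conjecture holds when $X$ and $Y$ differ only along loci of large codimension. Call $\varphi$ \emph{$c$-small} if it restricts to an isomorphism between open subsets whose complements in $X$ and in $Y$ both have codimension at least $c$.

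The basic example is encouraging. Suppose that $X$ contains $\mathbb P^a$ with normal bundle $\mathcal O(-1)^{\oplus c}$, where $a\geq c-1\geq 1$, and that $Y$ is the standard flip, in which $\mathbb P^a$ is replaced by $\mathbb P^{c-1}$. This generalized flip is $c$-small. It lowers each of the Betti numbers $b_{2c},b_{2c+2},\dots,b_{2a}$ by one and preserves the others, and $\D(Y)$ embeds in $\D(X)$ ({\em cf.} \cite[\S4]{BO}). In general this behavior persists through degree $2c+1$ and no further. Write $b(X)=\sum_i b_i(X)$.

\begin{thm}\label{thm:main}
Let $c\geq 2$ be an integer.
\begin{itemize}
\item[\rm(i)] If $X\dashrightarrow Y$ is a $c$-small generalized flip, then $b_i(X)=b_i(Y)$ for $i<2c$, and $b_i(X)\geq b_i(Y)$ for $i=2c$ and $i=2c+1$.
\item[\rm(ii)] For every $R\geq 1$ there is a $c$-small generalized flip $X\dashrightarrow Y$ of smooth projective rational varieties with
\[
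b_{2c+2}(Y)>b_{2c+2}(X)\qquad\text{and}\qquad b(Y)>R\cdot b(X).
\]
For these varieties there is no fully faithful exact $\C$-linear functor $\D(Y)\to\D(X)$.
\end{itemize}
\end{thm}

The construction rests on two known devices: i) Reid's description of toric $K$-inequalities by piecewise linear functions ({\em cf.} \cite{Reid}), and ii) the simplicial wedge, which replaces a homogeneous coordinate of a toric variety by a block of coordinates ({\em cf.} \cite{Ewald,BBCG}). With them we build a $c$-small generalized flip between two toric varieties fibered over $\pone$, each with one singular fiber. Although the second variety has less cohomology, its singular fiber contributes more in excess of the general fiber. A base change that repeats the singular fiber many times preserves the $K$-inequality and makes this excess dominant.

\subsubsection*{Overview}
Section \ref{s:fans} sets up weighted fans and computes the Betti numbers of the base changes. Section \ref{s:construction} constructs two such fans and proves Theorem \ref{thm:main}(ii); the essential step is the inequality of Proposition \ref{prop:inequality}. Section \ref{s:low} proves Theorem \ref{thm:main}(i). Section \ref{s:remarks} discusses the scope of the examples.

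\section{Weights, fans, and degenerations}\label{s:fans}
We work over $\C$ and use the standard facts about toric varieties in \cite{CLS}. In particular, a star subdivision of a projective fan is projective. We write $\cone{\cdots}$ for the cone spanned by a list of vectors, and put $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

We also use the virtual Poincar\'e polynomial $P_Z(t)$ of a variety $Z$ ({\em cf.} \cite[\S4.5]{Fulton}). It is additive under stratifications, is multiplicative under products, and has degree at most $2\dim Z$. It equals $\sum b_i(Z)t^i$ when $Z$ is smooth and projective.

\subsubsection*{Weighted fans}
\begin{defn}
A \emph{weighted configuration} in $N=\Z^4$ is a finite set $I$ together with vectors $\rho_i\in N$ and positive integers $n_i$, for $i\in I$. The vectors need not be distinct. A \emph{fan} on the configuration is a simplicial complex $\Sigma$ of subsets of $I$ such that
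\begin{itemize}
\item the map $\sigma\mapsto\cone{\rho_i:i\in\sigma}$ identifies $\Sigma$ with the fan of a smooth projective toric variety, and $\rho_i$ is the primitive generator of its ray whenever $\{i\}\in\Sigma$;
\item $\{i\}\in\Sigma$ whenever $n_i=1$.
\end{itemize}
An index $i$ is \emph{used} by $\Sigma$ if $\{i\}\in\Sigma$.
\end{defn}

\begin{notation}
Every $x\in N_\R$ is uniquely a sum $\sum\alpha_i(x)\rho_i$ in which the vector $\alpha(x)\in\R^I$ is non-negative and has support in $\Sigma$. We call the $\alpha_i(x)$ the \emph{coefficients} of $x$, and we put
\[
\psi_\Sigma(x)=\sum_{i\in I}n_i\alpha_i(x).
\]
\end{notation}

\begin{ex}[Subdividing an edge]\label{ex:star}
Suppose that $\rho_i$ and $\rho_j$ span a two-dimensional cone of a smooth projective fan. The star subdivision at $\rho_i+\rho_j$ is again smooth and projective. The coefficient of the new ray is $\min(\alpha_i,\alpha_j)$. This amount is subtracted from $\alpha_i$ and from $\alpha_j$, and the other coefficients do not change. Every maximal cone that contains the edge is cut in two.
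\end{ex}

We now replace each index by a block of $n_i$ indices. Let $J=\{(i,j):i\in I,\ 1\leq j\leq n_i\}$, and regard $\Z^I\subset\Z^J$ as the vectors that are constant on blocks. Put
\[
\widetilde N=\Z^J\big/\textstyle\{\lambda\in\Z^I:\sum\lambda_i\rho_i=0\}.
\]
This is a lattice of rank $d=|J|-|I|+4$. Let $\epsilon_{ij}\in\widetilde N$ be the images of the basis vectors. A subset $S\subset J$ is \emph{$\Sigma$-admissible} if the set of those $i$ whose entire block lies in $S$ belongs to $\Sigma$. Singletons are always admissible.

\begin{prop}\label{prop:toric}
Let $\Sigma$ and $\Sigma'$ be fans on the same weighted configuration.
\begin{itemize}
\item[\rm(a)] The cones $\cone{\epsilon_{ij}:(i,j)\in S}$, for $\Sigma$-admissible $S$, form the fan of a smooth projective toric variety $V(\Sigma)$ of dimension $d$. The orbit that corresponds to $S$ has codimension $|S|$.
\item[\rm(b)] If $\sum_{i\in\sigma}n_i\geq c$ for every $\sigma$ that belongs to exactly one of $\Sigma$ and $\Sigma'$, then the identity of the torus defines a $c$-small map $V(\Sigma)\dashrightarrow V(\Sigma')$.
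\item[\rm(c)] If $\psi_\Sigma\leq\psi_{\Sigma'}$, then the identity of the torus defines a generalized flip $V(\Sigma)\dashrightarrow V(\Sigma')$.
\end{itemize}
\end{prop}

\begin{proof}
For $a\in\R^J$ put $\beta_i=\min_j a_{ij}$ and $x=\sum\beta_i\rho_i$. Both $x$ and $a-\beta$ depend only on the class of $a$ in $\widetilde N_\R$. A non-negative $a$ has admissible support exactly when the support of $\beta$ lies in $\Sigma$. Hence
\begin{equation}\label{eq:rep}
a-\beta+\alpha(x)
\end{equation}
is the unique representative of the class of $a$ that is non-negative and has admissible support. It is integral when $a$ is, because $\Sigma$ is smooth. So the cones in (a) form a complete smooth fan, and the cone of $S$ has dimension $|S|$.

For projectivity, choose a convex function $\theta$ on $N_\R$ whose domains of linearity are the maximal cones of $\Sigma$. Put $\theta_i=\theta(\rho_i)$ for used $i$, and choose $\theta_i>\theta(\rho_i)$ for unused $i$. Let $\Theta$ be the function on $\widetilde N_\R$ that is linear on the cones in (a) and has $\Theta(\epsilon_{ij})=\theta_i/n_i$. For $a\geq0$, formula \eqref{eq:rep} gives
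\[
\sum a_{ij}\Theta(\epsilon_{ij})-\Theta\Big(\sum a_{ij}\epsilon_{ij}\Big)=\sum\theta_i\beta_i-\theta(x)\geq0 .
\]
Equality holds exactly when the support of $a$ is admissible. Thus $\Theta$ is strictly convex, which proves (a).

Under the hypothesis of (b), a set that is admissible for only one of the two fans has at least $c$ elements. The sets that are admissible for both therefore define a common open subvariety whose complement has codimension at least $c$ on each side.

For (c), let $\Psi_\Sigma$ be linear on the cones in (a) and equal to $1$ on every $\epsilon_{ij}$. By \eqref{eq:rep}, its value on the class of $a$ is $\sum_{i,j}(a_{ij}-\beta_i)+\psi_\Sigma(x)$. Hence $\Psi_\Sigma\leq\Psi_{\Sigma'}$. Define the canonical divisors by an invariant volume form. On a common smooth toric resolution, the pullback of $K_{V(\Sigma)}$ has coefficient $-\Psi_\Sigma(r)$ along the divisor with primitive vector $r$, and likewise for $\Sigma'$. The difference of the two pullbacks is therefore effective.
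\end{proof}

\subsubsection*{Degenerations and base change}
Let $h$ be the last coordinate on $N$. Assume from now on that $I=I_0\sqcup I_+\sqcup\{\infty\}$, where $h(\rho_i)=0$ on $I_0$, $h(\rho_i)=1$ on $I_+$, and $\rho_\infty=(0,0,0,-1)$. Assume also that $n_i=1$ for $i\notin I_0$. We call the elements of $I_0$ \emph{horizontal} and those of $I_+$ \emph{vertical}.

\begin{defn}
A fan $\Sigma$ is a \emph{degeneration} if none of its members contains both $\infty$ and a vertical index.
\end{defn}

Let $\Sigma$ be a degeneration. Its members $\tau\subset I_0$ form a complete fan in the hyperplane $h=0$, and its members in the half-space $h\leq0$ are the sets $\tau$ and $\tau\cup\{\infty\}$. The linear form $\epsilon_{ij}\mapsto h(\rho_i)$ is well defined on $\widetilde N$ and gives a toric morphism $f:V(\Sigma)\to\pone$. Over $\pone\setminus\{0\}$ the fan of $V(\Sigma)$ is the product of a complete fan with the ray of $\infty$. So $f$ is a trivial family over $\pone\setminus\{0\}$, whose fiber $G$ is a smooth projective toric variety.

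For $\ell\geq1$, let $X_\ell(\Sigma)$ be the base change of $f$ along
\[
g:\pone\to\pone,\qquad t\mapsto t^\ell-1 .
\]
To describe its cohomology, put
\[
\Pi(z)=\prod_{i\in I}\frac{1-z^{n_i}}{1-z},\qquad
\omega_\sigma(z)=(1-z)^4\prod_{i\in\sigma}\frac{z^{n_i}}{1-z^{n_i}},\qquad
\nu_\Sigma=\sum_{\substack{\sigma\in\Sigma\\ \sigma\cap I_+\neq\emptyset}}\omega_\sigma-\sum_{\substack{\sigma\in\Sigma\\ \infty\in\sigma}}\omega_\sigma .
\]
The polynomial $\Pi$ depends only on the configuration.

\begin{prop}\label{prop:basechange}
Let $\Sigma$ and $\Sigma'$ be degenerations on the same configuration.
\begin{itemize}
\item[\rm(a)] The scheme $X_\ell(\Sigma)$ is a smooth projective rational variety without odd cohomology, and
\[
\sum_k b_{2k}(X_\ell(\Sigma))\,z^k=\sum_k b_{2k}(G\times\pone)\,z^k+\ell\,\Pi(z)\,\nu_\Sigma(z).
\]
\item[\rm(b)] If $V(\Sigma)\dashrightarrow V(\Sigma')$ is a $c$-small generalized flip, then so is $X_\ell(\Sigma)\dashrightarrow X_\ell(\Sigma')$.
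\end{itemize}
\end{prop}

\begin{proof}
Write $V=V(\Sigma)$ and $X=X_\ell(\Sigma)$. Since $g$ is \'etale over $0$ and $f$ is smooth over $\pone\setminus\{0\}$, the scheme $X$ is smooth. It is flat over $\pone$, so its open subset $G\times(\pone\setminus g^{-1}(0))$ is dense. Thus $X$ is irreducible and rational. The complement of this open subset consists of $\ell$ copies of $f^{-1}(0)$, so
\[
P_X=P_{G\times\pone}+\ell\,\big(P_{f^{-1}(0)}-P_{f^{-1}(\infty)}\big).
\]
All three varieties on the right are unions of tori. Hence $P_X$ is a polynomial in $L=t^2$, and $X$ has no odd cohomology.

For $\sigma\in\Sigma$, let $V_\sigma$ be the union of the orbits of those $S$ whose set of entire blocks is $\sigma$. With $z=L^{-1}$ we have
\[
P_{V_\sigma}=\sum_S(L-1)^{d-|S|}=(L-1)^{4-|I|}\prod_{i\notin\sigma}(L^{n_i}-1)=L^d\,\Pi(z)\,\omega_\sigma(z).
\]
The fiber $f^{-1}(0)$ is the union of the $V_\sigma$ with $\sigma\cap I_+\neq\emptyset$, and $f^{-1}(\infty)$ is the union of those with $\infty\in\sigma$. Dividing by $L^d$ and applying Poincar\'e duality to $X$ and $G\times\pone$ gives (a).

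The map $V(\Sigma)\dashrightarrow V(\Sigma')$ is a map over $\pone$, and the projection $X\to V$ is finite and flat. So $c$-smallness is preserved. If $K_X$ is defined by the pullback of the form that defines $K_V$, then $K_X$ is the pullback of $K_V$ plus the pullback of the ramification divisor of $g$. The same holds for $\Sigma'$. Choose a common resolution of $X_\ell(\Sigma)$ and $X_\ell(\Sigma')$ that maps to a common resolution of $V(\Sigma)$ and $V(\Sigma')$. The two ramification terms cancel there, and the difference of canonical divisors is the pullback of an effective divisor.
\end{proof}

We need the value of $\nu_\Sigma$ at $z=1$ and its expansion at $z=0$. For a used horizontal index $i$, let $k_i\geq1$ be the number of vertical indices joined to $i$ by an edge of $\Sigma$. Let $\kappa(\Sigma)$ be the sum of the numbers $k_i-1$ over the used horizontal indices of weight $c$.

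\begin{lem}\label{lem:nu}
Let $\Sigma$ and $\Sigma'$ be degenerations on the same configuration.
\begin{itemize}
\item[\rm(a)] The number $\nu_\Sigma(1)$ is the sum of $\prod_{i\in\sigma}n_i^{-1}$ over the maximal $\sigma\in\Sigma$ that have at least two vertical indices.
\item[\rm(b)] Suppose that all horizontal weights are at least $c$, and that $\Sigma$ and $\Sigma'$ contain the same subsets of $I_+$. Then
\[
\nu_{\Sigma'}(z)-\nu_\Sigma(z)\equiv\big(\kappa(\Sigma')-\kappa(\Sigma)\big)z^{c+1}\pmod{z^{c+2}} .
\]
\end{itemize}
\end{lem}

\begin{proof}
At $z=1$ the function $\omega_\sigma$ has the value $\prod_{i\in\sigma}n_i^{-1}$ if $|\sigma|=4$, and it vanishes otherwise. Each three-dimensional horizontal cone lies in exactly one maximal cone on either side of $h=0$. Hence the maximal cones with exactly one vertical index cancel against those that contain $\infty$. This gives (a).

In (b), the terms with no horizontal index are the same for the two fans. Every other term vanishes at $z=0$ to order at least $c+1$. The order equals $c+1$ exactly for the edges that join a horizontal index of weight $c$ to a vertical index or to $\infty$, and for these the leading coefficient of $\omega_\sigma$ is $1$.
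\end{proof}

\section{Two degenerations and their comparison}\label{s:construction}
Fix $c\geq2$ and an integer $m\geq2$. Use coordinates $(u,v,w,h)$ on $N$, and identify $\Z^3$ with the hyperplane $h=0$. Put
\[
e=(1,0,0),\qquad s=(0,1,0),\qquad y_j=(0,j,1),\qquad p=(m-1,1,1).
\]
We first construct two fans $\Delta$ and $\Delta'$ in $\Z^3$. The ray $e$ will lie in five maximal cones of $\Delta$ and in more than $m$ maximal cones of $\Delta'$. We then degenerate both fans, in such a way that the cones around $e$ govern the excess of the singular fiber.

\subsubsection*{Construction: horizontal and vertical rays}
\paragraph*{The fan $\Delta$.} Start with the fan of the eight octants, and subdivide it into the domains of linearity of
\[
\min(u^++v^+,\ mv^+,\ mw^+).
\]
This function is concave on each octant, so the resulting fan is projective. Only the two octants with $v,w\geq0$ are affected. The one with $u\leq0$ is cut into $\cone{y_0,y_m,-e}$ and $\cone{y_m,s,-e}$. The one with $u\geq0$ is cut into
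\[
\cone{y_0,y_m,p},\qquad\cone{y_0,p,e},\qquad\cone{y_m,p,e,s}.
\]
Take the star subdivision at $s$, which cuts the last cone into $\cone{y_m,p,s}$ and $\cone{p,e,s}$. Then take star subdivisions, one after another, at all lattice points of the triangle $T$ with vertices $y_0,y_m,p$. Call the resulting projective fan $\Delta$.

The edge from $y_0$ to $p$ has no interior lattice point. So, besides six octants, the maximal cones of $\Delta$ are
\begin{itemize}
\item cones over lattice triangles in $T$ that contain no lattice points other than their vertices;
\item the cones $\cone{y_j,y_{j+1},-e}$ for $0\leq j<m$, and $\cone{y_m,s,-e}$;
\item the cones $\cone{r,r+(1,-1,0),s}$, for consecutive lattice points on the edge from $y_m$ to $p$;
\item the cones $\cone{y_0,p,e}$ and $\cone{p,e,s}$.
\end{itemize}
Each of them is unimodular, so $\Delta$ is smooth. From this list, the coefficients of $(u,v,w)$ in $\Delta$ satisfy
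\begin{equation}\label{eq:delta}
\alpha_{-e}=u^-,\qquad\alpha_{-s}=v^-,\qquad\alpha_e\leq u^+,\qquad
\alpha_s=\big(\min(u^++v-mw^+,\ v-w^+)\big)^+ .
\end{equation}
For the last formula, note that $\alpha_s$ equals $u+v-mw$ on $\cone{y_m,p,s}$, equals $v-w$ on $\cone{p,e,s}$, equals $v-mw$ on $\cone{y_m,s,-e}$, equals $v^+$ where $w\leq0$, and vanishes elsewhere. The coefficients of the rays other than $\pm e$ and $\pm s$ add up to $|w|$.

\paragraph*{The fan $\Delta'$.} In the plane $u=0$, take the smooth complete fan whose rays, in cyclic order, are
\[
-s,\ y_0,\ y_1,\ \dots,\ y_{m+1},\ s,\ -y_0 .
\]
Let $\Delta'$ be its product with the fan whose rays are $\pm e$. It is smooth and projective, and its coefficients satisfy
\begin{equation}\label{eq:deltaprime}
\alpha'_{\pm e}=u^\pm,\qquad\alpha'_{-s}=v^-,\qquad\alpha'_s=(v-(m+1)w^+)^+,\qquad
\alpha'_{y_{m+1}}=\min\big((v-mw^+)^+,\ w^+\big).
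\end{equation}
Again the coefficients of the rays other than $\pm e$ and $\pm s$ add up to $|w|$.

\paragraph*{Weights.} The set $I_0$ consists of the rays of $\Delta$, each of weight $c$, and of two further indices:
\[
e',\ \text{with vector $e$ and weight $2c$};\qquad y',\ \text{with vector $y_{m+1}$ and weight $(m+1)c$}.
\]
In $\Delta'$ we label the rays through $e$ and $y_{m+1}$ by $e'$ and $y'$. Every other ray of $\Delta'$ is a ray of $\Delta$ and keeps its label. The set $I_+$ consists of the four vectors $q_{ab}=(a,b,0,1)$ with $a,b\in\{0,1\}$.

\paragraph*{Degenerating.} To form $\Sigma$, start with the fan whose maximal cones are $\tau\cup\{q_{01}\}$ and $\tau\cup\{\infty\}$, for maximal $\tau\in\Delta$. It defines a toric bundle over $\pone$ with smooth projective fiber, so it is smooth and projective. Subdivide three edges in turn, at
\[
q_{00}=q_{01}+(-s),\qquad q_{10}=q_{00}+e,\qquad q_{11}=q_{01}+e .
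\]
To form $\Sigma'$, start with the maximal cones $\tau\cup\{q_{00}\}$ and $\tau\cup\{\infty\}$, for maximal $\tau\in\Delta'$. Subdivide three edges in turn, at
\[
q_{01}=q_{00}+s,\qquad q_{10}=q_{00}+e',\qquad q_{11}=q_{01}+e' .
\]
Both $\Sigma$ and $\Sigma'$ are degenerations on our configuration.

The rays $e$ and $-s$ are adjacent in $\Delta$, and $e'$ and $s$ are adjacent in $\Delta'$. So after the first subdivision both fans contain the cone $\cone{q_{00},q_{01},e}$. It follows that for both $\Sigma$ and $\Sigma'$ the maximal members contained in $I_+$ are
\begin{equation}\label{eq:vertical}
\{q_{00},q_{01},q_{10}\}\qquad\text{and}\qquad\{q_{01},q_{10},q_{11}\}.
\end{equation}

\subsubsection*{Comparison: canonical divisors and singular fibers}
\begin{prop}\label{prop:inequality}
We have $\psi_\Sigma\leq\psi_{\Sigma'}$.
\end{prop}

\begin{proof}
For $h\leq0$, each function equals $|h|$ plus its value at $(u,v,w,0)$. So we may assume that $h\geq0$. The vertical coefficients then add up to $h$ at every stage of both constructions.

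Before the subdivisions that produce $\Sigma$, the horizontal coefficients of $(u,v,w,h)$ are those of $(u,v-h,w)$ in $\Delta$. By Example \ref{ex:star}, the first subdivision replaces $\alpha_{-s}$ by $(\alpha_{-s}-h)^+$. The other two together replace $\alpha_e$ by $(\alpha_e-h)^+$. No other horizontal coefficient changes. By \eqref{eq:delta}, the coefficients in $\Sigma$ satisfy
\[
\alpha_{-e}=u^-,\qquad\alpha_{-s}=v^-,\qquad\alpha_e\leq(u-h)^+,\qquad
\alpha_s=\big(\min(u^++v-h-mw^+,\ v-h-w^+)\big)^+ .
\]
In the same way, \eqref{eq:deltaprime} shows that the coefficients in $\Sigma'$ satisfy $\alpha'_{-e}=u^-$, $\alpha'_{-s}=v^-$, and
\[
\alpha'_{e'}=(u-h)^+,\qquad\alpha'_s=(v-h-(m+1)w^+)^+,\qquad\alpha'_{y'}=\min\big((v-mw^+)^+,\ w^+\big).
\]
Inserting the weights, we obtain
\begin{align*}
\psi_\Sigma&=h+c\,\big(|w|+u^-+v^-+\alpha_e+\alpha_s\big),\\
\psi_{\Sigma'}&=h+c\,\big(|w|+u^-+v^-+2\alpha'_{e'}+\alpha'_s+m\alpha'_{y'}\big).
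\end{align*}
Since $\alpha_e\leq\alpha'_{e'}$, it is enough to show that $\alpha_s\leq\alpha'_{e'}+\alpha'_s+m\alpha'_{y'}$.

If $v\leq(m+1)w^+$, then $\alpha'_{y'}=(v-mw^+)^+$, and
\[
\alpha_s\leq(u^+-h)^++(v-mw^+)^+=\alpha'_{e'}+\alpha'_{y'} .
\]
If $v>(m+1)w^+$, then $\alpha'_{y'}=w^+$, and
\[
\alpha_s\leq(v-h-w^+)^+\leq(v-h-(m+1)w^+)^++mw^+=\alpha'_s+m\alpha'_{y'} .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:count}
We have
\[
0<\nu_\Sigma(1)\leq\frac{13}{c},\qquad\nu_{\Sigma'}(1)\geq\frac m{c^2},\qquad\kappa(\Sigma)\leq21,\qquad\kappa(\Sigma')\geq m+1 .
\]
\end{prop}

\begin{proof}
In $\Delta$, four maximal cones contain $-s$, five contain $e$, and two contain both. The three edges subdivided in the construction of $\Sigma$ therefore lie in $4$, $4$ and $5$ maximal cones, respectively, at the time of their subdivision. So the number of maximal cones grows by $13$. Both before and after the subdivisions, the maximal cones with exactly one vertical index correspond bijectively to the maximal cones of $\Delta$. Thus exactly $13$ maximal cones of $\Sigma$ have at least two vertical indices. By \eqref{eq:vertical}, each of them also has a horizontal index. Lemma \ref{lem:nu}(a) gives the bounds on $\nu_\Sigma(1)$.

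A horizontal ray that is joined in $\Sigma$ to more than one vertical ray lies in a cone of $\Delta$ containing $e$ or $-s$. It is therefore one of the seven rays $\pm e,\pm s,\pm y_0,p$. Each of these contributes at most $3$ to $\kappa(\Sigma)$.

For $0\leq j<m$, the second subdivision in the construction of $\Sigma'$ cuts $\{q_{00},e',y_j,y_{j+1}\}$ and produces the cone $\{q_{00},q_{10},y_j,y_{j+1}\}$. The third subdivision leaves this cone intact. These $m$ cones contribute $c^{-2}$ each to $\nu_{\Sigma'}(1)$. They also show that each of $y_0,\dots,y_m$ contributes at least $1$ to $\kappa(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Choose $m>13cR$, so that in particular $m>21$. Put $X=X_\ell(\Sigma)$ and $Y=X_\ell(\Sigma')$. By Proposition \ref{prop:basechange}(a), these are smooth projective rational varieties.
\vskip 5pt
\noindent{\em Step 1.} The map $X\dashrightarrow Y$ is a $c$-small generalized flip. By \eqref{eq:vertical}, a set that belongs to exactly one of $\Sigma$ and $\Sigma'$ contains a horizontal index, and so has total weight at least $c$. Propositions \ref{prop:toric} and \ref{prop:inequality} show that $V(\Sigma)\dashrightarrow V(\Sigma')$ is a $c$-small generalized flip. Now apply Proposition \ref{prop:basechange}(b).
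\vskip 5pt
\noindent{\em Step 2.} For large $\ell$ the Betti numbers are as claimed. By Propositions \ref{prop:basechange}(a) and \ref{prop:count},
\[
\lim_{\ell\to\infty}\frac{b(Y)}{b(X)}=\frac{\nu_{\Sigma'}(1)}{\nu_\Sigma(1)}\geq\frac m{13c}>R .
\]
Since $\Pi(0)=1$, Lemma \ref{lem:nu}(b) shows that $b_{2c+2}(Y)-b_{2c+2}(X)$ is an affine function of $\ell$. Its slope is $\kappa(\Sigma')-\kappa(\Sigma)\geq m-20>0$.
\vskip 5pt
\noindent{\em Step 3.} There is no embedding. Orlov's theorem says that a fully faithful exact $\C$-linear functor between the derived categories of two smooth projective varieties is a Fourier--Mukai functor, with kernel unique up to isomorphism (\cite{Orlov}; see \cite[\S3]{BO} for this form). Suppose that $F:\D(Y)\to\D(X)$ is such a functor. Its right adjoint $F'$ is also a Fourier--Mukai functor. Since $F'F$ is isomorphic to the identity, its kernel is the structure sheaf of the diagonal. The induced transforms on rational cohomology are compatible with composition, and the diagonal induces the identity ({\em cf.} \cite[\S5.2]{Huybrechts}). Hence $H^*(Y,\Q)$ injects into $H^*(X,\Q)$, which contradicts $b(Y)>b(X)$.
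\end{proof}

\section{Monotonicity in low degrees}\label{s:low}
We now consider an arbitrary $c$-small generalized flip $X\dashrightarrow Y$ of $d$-dimensional varieties, with $c\geq2$. Let $Z\subset X$ and $Z'\subset Y$ be closed subsets of codimension at least $c$ whose complements are identified by the map. We compare their largest components by counting divisors of small discrepancy, as in Shokurov's method for the termination of flips.

\begin{lem}\label{lem:components}
There is an injection from the set of codimension-$c$ components of $Z'$ to the set of codimension-$c$ components of $Z$, under which corresponding components are stably birational.
\end{lem}

\begin{proof}
Write $A_X(E)$ for the log discrepancy of a prime divisor $E$ over $X$. Suppose that its center $C$ has codimension $k\geq2$. Shrink $X$ so that $C$ is smooth, and let $X_1$ be the blow-up along $C$, with exceptional divisor $F$. Then
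\[
A_X(E)=A_{X_1}(E)+(k-1)\operatorname{ord}_E(F).
\]
Here $\operatorname{ord}_E(F)\geq1$. Moreover $A_{X_1}(E)\geq2$ unless $E=F$, because $X_1$ is smooth. So $A_X(E)\geq k$, with equality exactly when $E=F$.

Let $C'$ be a component of $Z'$ of codimension $c$, and let $E$ be the divisor obtained by blowing up its generic point. Then $A_Y(E)=c$, and the $K$-inequality gives $A_X(E)\leq c$. The center $C$ of $E$ on $X$ lies in $Z$, since its center on $Y$ lies in $Z'$. Thus $C$ has codimension at least $c$. By the first paragraph, $C$ has codimension exactly $c$, and $E$ is obtained by blowing up its generic point. So $C$ is a component of $Z$, and it determines $E$ and hence $C'$. Finally, $E$ is birational both to $C\times\mathbb P^{c-1}$ and to $C'\times\mathbb P^{c-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By additivity, $P_X-P_Y=P_Z-P_{Z'}$. For each component $C$ of $Z$ of dimension $d-c$, choose a smooth projective model $\widetilde C$. The variety $Z$ and the disjoint union of the $\widetilde C$ become isomorphic after removing closed subsets of dimension less than $d-c$. Therefore
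\[
P_Z(t)=\sum_C\Big(t^{2d-2c}+b_1(\widetilde C)\,t^{2d-2c-1}\Big)+\text{terms of degree at most }2d-2c-2,
\]
and similarly for $Z'$. The number $b_1$ is a stable birational invariant of smooth projective varieties. By Lemma \ref{lem:components}, the coefficients of $P_X-P_Y$ are therefore non-negative in degrees $2d-2c$ and $2d-2c-1$. They vanish in degrees above $2d-2c$. Poincar\'e duality completes the proof.
\end{proof}

\section{Final Remarks}\label{s:remarks}
We end by showing how far the examples propagate, why the base change is needed, and what they leave untouched.

\begin{ex}
Let $X\dashrightarrow Y$ be as in Theorem \ref{thm:main}(ii), and let $M$ be any smooth projective variety. Then $X\times M\dashrightarrow Y\times M$ is a $c$-small generalized flip, and $b(Y\times M)>R\cdot b(X\times M)$. Since $X$ is rational, $c$-small counterexamples occur in every stable birational class, in all sufficiently large dimensions. The same count shows that $\D(Y)$ does not embed in $\D(X\times M)$ for any $M$ with $b(M)\leq R$.
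\end{ex}

\begin{nex}
The toric varieties $V(\Sigma)$ and $V(\Sigma')$ themselves satisfy the expected inequality of total Betti numbers. Counting torus-fixed points gives
\[
b(V(\Sigma))=\sum_{\sigma\text{ maximal}}\ \prod_{i\notin\sigma}n_i=\Pi(1)\int_{N_\R}\exp(-\psi_\Sigma(x))\,dx ,
\]
so $\psi_\Sigma\leq\psi_{\Sigma'}$ forces $b(V(\Sigma))\geq b(V(\Sigma'))$. In contrast, $\nu_\Sigma(1)$ is the integral of $\exp(-\psi_\Sigma)$ over $h\geq0$ minus its integral over $h\leq0$. Propositions \ref{prop:inequality} and \ref{prop:count} show that this difference is not monotone in $\psi_\Sigma$.
\end{nex}

\begin{rem}
By Theorem \ref{thm:main}(i) and Poincar\'e duality, a $c$-small generalized flip that raises some Betti number has dimension at least $2c+2$. Our examples have dimension $4+\sum(n_i-1)$, which for fixed $R$ can be taken of order $c^3$. We have not determined the least possible dimension.
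\end{rem}

\begin{rem}
Our examples are not $K$-equivalences, since these preserve Betti numbers ({\em cf.} \cite{Wang}). We make no claim about the equivalence part of the conjecture, about a single flip of the minimal model program, or about the case in which $K_Y$ is nef.
\end{rem}

\begin{footnotesize}
\begin{thebibliography}{BBCG}
\bibitem[BBCG]{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler, \emph{Operations on polyhedral products and a new topological construction of infinite families of toric manifolds}, arXiv:1011.0094.
\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.~II; arXiv:math/0206295.
\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.
\bibitem[Ew]{Ewald} G.~Ewald, \emph{Spherical complexes and nonprojective toric varieties}, Discrete Comput. Geom. 1 (1986), 115--122.
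\bibitem[Fu]{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.
\bibitem[Hu]{Huybrechts} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.
\bibitem[Ka]{Kawamata} Y.~Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.
\bibitem[Or]{Orlov} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.
\bibitem[Re]{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and geometry, Vol.~II, Progress in Mathematics 36, Birkh\"auser, 1983, 395--418.
\bibitem[Wa]{Wang} C.-L.~Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.
\bibitem[ZZ]{ZZ} N.~Zhang and S.~Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.
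\end{thebibliography}
\end{footnotesize}
\end{document}
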